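\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}}
\def\MU{\mathrm{MU}}
\def\BP{\mathrm{BP}}
\def\BPone{\mathrm{BP}\langle 1\rangle}
\def\Tor{\mathrm{Tor}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\ini{\mathrm{in}}
\def\gr{\mathrm{gr}\,}
\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\def\lra{\longrightarrow}

\title{Complex bordism of abelian groups of rank two and lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complex bordism of the classifying space of every finite abelian group of rank two has projective dimension two, which proves Landweber's conjecture for these groups. The orders of the bordism groups, and of the subgroups of homology represented by manifolds, are found in all degrees. The main step is a description of the power series that vanish on cyclic subgroups. As an application we prove that, for $p$ odd, the oriented bordism of a finite abelian $p$-group of any rank is generated by generalized products of lens spaces if and only if the group is cyclic or elementary abelian.
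\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bordism of free actions and projective dimension}

Bordism classes of free actions of a finite group $G$ on stably complex manifolds form the module $\MU_*(BG)$ over the complex bordism ring $\MU_*$. The study of such modules goes back to Conner and Floyd~\cite{CF}. At a prime $p$ one can replace $\MU$ by the Brown-Peterson theory $\BP$, with coefficients $\BP_*=\Z_{(p)}[v_1,v_2,\dots]$.

The projective dimension of $\MU_*(X)$ measures how far the bordism of $X$ is from its ordinary homology, see Conner-Smith~\cite{CS} and Johnson-Wilson~\cite{JW1}. Landweber~\cite{L2} proved that $\MU_*(BG)$ has projective dimension at most one exactly when $G$ has periodic cohomology, that is, when all abelian subgroups of $G$ are cyclic. He conjectured that in general the projective dimension is the rank of $G$, the largest $n$ such that $G$ contains some $(\Z/p)^n$.

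The bordism of $\Z/p\times\Z/p$ was computed in~\cite{CF,L1}, and that of all elementary abelian groups by Johnson and Wilson~\cite{JW2}, using the solution of the Conner-Floyd conjecture by Ravenel and Wilson~\cite{RW}. Much less is known in the presence of higher torsion, already for
\[ G\ =\ \Z/p^k\times \Z/p^e, \qquad k\ge e\ge 1 . \]
These groups were studied by Nakos~\cite{N}. Z\'arate~\cite{Z1} treated the cases $e=1$ and $k=e=2$, and conjectured that connective $K$-theory retains all the bordism information for every $k$ and $e$, see also~\cite{Z2}. For $p=2$, Gonz\'alez, Velasco and Wilson~\cite{GVW} found relations in the connective $K$-homology of $BG$, and Davis~\cite{D} determined its even part almost completely when $k=e$.

In this paper we prove that $\MU_*(BG)$ has projective dimension two for all $p$, $k$ and $e$ (Theorem~\ref{thm:pd}). Landweber's conjecture follows for every finite group whose Sylow subgroups are abelian of rank at most two. We also show that $\BP_*(BG)$ is, up to a filtration, induced from $\BPone_*(BG)$, where $\BPone$ is the Adams summand of connective $K$-theory. This confirms Z\'arate's expectation at the level of associated graded modules. Our method does not determine the projective dimension in rank three or more.

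\subsection{Representable classes and lens spaces}

A homology class is called \emph{representable} if it is the image of the fundamental class of a closed stably complex manifold. For groups of odd order one obtains the same classes from oriented manifolds. Thom's example~\cite{T} of a class that is not representable lives in $H_7(B(\Z/3\times\Z/3))$. We count the representable classes for all groups $G$ as above. The answer is governed by the numbers
\begin{equation}\label{eq:nj}
 n_j\ =\ p^j+p^{j-1}-1+(k-e)(p^j-p^{j-1}), \qquad 1\le j\le e .
\end{equation}
All classes of even degree are representable. The group $H_{2d+1}(BG;\Z)$ has order $p^{k+e(d+1)}$, while its representable subgroup has order $p^{r}$, where
\[ r\ =\ k+\sum_{j=1}^e\min(d+1,n_j). \]
The same numbers give the orders of the groups $\BP_n(BG)$, see Theorem~\ref{thm:orders}.

The simplest manifolds over $BG$ are products of lens spaces, mapped to $BG$ by group homomorphisms. For $p$ odd they generate the oriented bordism of cyclic $p$-groups~\cite{CF} and, by a result of Botvinnik and Gilkey~\cite{BG}, that of $\Z/p\times\Z/p$. Hanke~\cite{H1} extended this to all elementary abelian groups, with applications to positive scalar curvature. In~\cite{H2} he obtained a version for the atoral representable classes of $(\Z/p^e)^n$, valid modulo classes divisible by $p$. We show that the list of groups for which the full statement holds is already complete. It fails, even in ordinary homology, for every abelian $p$-group that is neither cyclic nor elementary abelian (Theorem~\ref{thm:lens}).

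\subsection{Cyclic subgroups as a motivation}

In the spirit of Hopkins-Kuhn-Ravenel~\cite{HKR} and Greenlees-Strickland~\cite{GS}, we view cobordism classes of $BG$ as functions on pairs of torsion points of a formal group. The odd bordism of $BG$ turns out to be dual to the ring of functions on those pairs that generate a cyclic group. To describe this ring we divide the cyclic pairs into families whose equations have simple leading terms. The leading terms bound the intersection of two families from above. A computation with roots of unity bounds it from below, and the two bounds agree. This forces the existence of enough equations for the union, without having to write them down. A comparison of upper and lower bounds is also the basis of the computation in~\cite{JW2}, although the bounds there are obtained differently.

\subsection{Plan of the paper}

In Section~\ref{sec:formal} we introduce a power series ring $S$, relate it to the bordism of $BG$, and specialize it to the multiplicative group. In Section~\ref{sec:cyclic} we find the initial ideal of the series that vanish on cyclic subgroups. The projective dimension and the orders of the bordism groups are derived in Section~\ref{sec:bordism}. Section~\ref{sec:lens} deals with lens spaces.

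\section{Formal groups and the Gysin sequence}\label{sec:formal}

\subsection{The ring $S$ and initial forms}

Denote by $[a](t)$ the $a$-series of the formal group law over $\BP_*$. For $j\ge 1$ let
\[ \Phi_j(t)\ =\ [p^j](t)/[p^{j-1}](t), \qquad \varphi_j\ =\ p^j-p^{j-1}. \]
The power series $\Phi_j$ has constant term $p$. Put $\Psi=\Phi_1\cdots\Phi_e$, so that $\Psi(t)=[p^e](t)/t$. For a $\BP_*$-algebra $\Lambda$ without $p$-torsion define
\[ S_\Lambda\ =\ \Lambda[[x,y]]/(\Psi(y)), \qquad \mm=(x,y). \]
We omit the subscript when $\Lambda=\BP_*$. The constant term $p^e$ of $\Psi$ is not a zero divisor. Hence $S_\Lambda$ is complete and separated in the $\mm$-adic topology, and its associated graded ring is $(\Lambda/p^e)[x,y]$.

Refine the $\mm$-adic filtration by the ideals $p^a\mm^d+\mm^{d+1}$, where $d\ge 0$ and $0\le a<e$. Ordered lexicographically in $(d,a)$, they form a decreasing sequence. The associated bigraded ring is
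\[ \gr S_\Lambda\ =\ (\Lambda/p)[\pi,x,y]/(\pi^e), \]
where $\pi$ is the class of $p$. Each nonzero $f\in S_\Lambda$ has an \emph{initial form} in this ring. The initial forms of the elements of an ideal $I$ span a bihomogeneous ideal $\ini(I)$, and each nonzero bihomogeneous element of $\ini(I)$ is such a form. We need the following standard observation.

\begin{lemma}\label{lem:meet}
Let $I_1,I_2$ be closed ideals of $S$, and $J_1\subset\ini(I_1)$, $J_2\subset \ini(I_2)$ bihomogeneous ideals. If $\ini(I_1+I_2)=J_1+J_2$, then $J_1\cap J_2\subset\ini(I_1\cap I_2)$.
\end{lemma}

\begin{proof}
Given a nonzero bihomogeneous $u\in J_1\cap J_2$, choose $f_1\in I_1$ and $f_2\in I_2$ with initial form $u$. If $f_1\ne f_2$, the initial form of $f_1-f_2$ has a larger bidegree than $u$. It can be written as $u_1-u_2$, with $u_i\in J_i$ of that bidegree. Subtract from $f_i$ an element of $I_i$ with initial form $u_i$, or nothing if $u_i=0$. This moves $f_1-f_2$ deeper into the filtration. Repeating the step gives two sequences with a common limit, which lies in $I_1\cap I_2$ and has initial form $u$.
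\end{proof}

\subsection{Duality and the Gysin sequence}\label{sec:duality}

Call a $\Lambda$-module \emph{cellular} if it is the union of a finite or infinite sequence of submodules $0=M_0\subset M_1\subset\cdots$ with quotients isomorphic to $\Lambda/p$. We refer to the quotients as \emph{cells}. A cellular $\BP_*$-module $M$ has projective dimension at most one, and $v_1$ acts on it injectively. Moreover, $\Tor_i^{\BP_*}(M,\Lambda)=0$ for $i>0$, and $M\otimes\Lambda$ is cellular with the same number of cells. Here and below, tensor products with $\Lambda$ are taken over $\BP_*$.

For a $\Lambda$-module $M$ let
\[ M^\vee\ =\ \Hom_\Lambda(M,\Lambda[1/p]/\Lambda). \]
We have $(\Lambda/p)^\vee\cong\Lambda/p$ and $\Ext^1_\Lambda(\Lambda/p,\Lambda[1/p]/\Lambda)=0$. By induction on the number of cells, $M\mapsto M^\vee$ is exact on cellular modules with finitely many cells, preserves this class, and commutes with base change from $\BP_*$ to $\Lambda$.

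Consider the spaces
\[ X\ =\ (B\Z/p^k)_+\wedge B\Z/p^e, \qquad X'\ =\ \CP^\infty_+\wedge B\Z/p^e . \]
Since $B\Z/p^k$ is a retract of $BG$ with quotient $X$,
\begin{equation}\label{eq:split}
\widetilde\BP_*(BG)\ \cong\ N_k\oplus\widetilde\BP_*(X), \qquad N_k=\widetilde\BP_*(B\Z/p^k).
\end{equation}
Recall~\cite{CF,L1} that $N_k$ is generated by classes $z_b$ of degree $2b+1$, for $b\ge 0$. The Euler class $t$ acts by $tz_b=z_{b-1}$, with $z_{-1}=0$, and $N_k$ is the cokernel of $[p^k](t)/t$ on the free module spanned by the $z_b$. In particular, $N_k$ is cellular, with $k$ cells in each positive odd degree.

It follows that $D=\widetilde\BP_*(X')$ is the cokernel of $\Psi(y)$ on the module $P$ of continuous $\BP_*$-linear functionals on $\BP_*[[x,y]]$. The functional dual to $x^ay^b$ has degree $2a+2b+1$, and $x,y$ act on $D$ by cap product with the two Euler classes. Put $D_\Lambda=D\otimes\Lambda$.

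\begin{lemma}\label{lem:dual}
There is an isomorphism of $S_\Lambda$-modules $D_\Lambda\cong\bigcup_n(S_\Lambda/\mm^n)^\vee$, natural in $\Lambda$.
\end{lemma}

\begin{proof}
Let $P_\Lambda=P\otimes\Lambda$. The operator $y$ is locally nilpotent on $P_\Lambda$, so $\Psi(y)$ acts bijectively on $P_\Lambda[1/p]$. By the snake lemma, its cokernel on $P_\Lambda$ is isomorphic to its kernel on $P_\Lambda[1/p]/P_\Lambda$. This kernel consists of the continuous functionals $\Lambda[[x,y]]\lra\Lambda[1/p]/\Lambda$ that vanish on the multiples of $\Psi(y)$.
\end{proof}

Thus $D$ is cellular and lies in odd degrees. The circle bundle $B\Z/p^k\lra\CP^\infty$ has Euler class $[p^k](x)$, and the Gysin sequence for $X\lra X'$ reduces to
\begin{equation}\label{eq:gysin}
0\lra\widetilde\BP_{\mathrm{odd}}(X)\lra D\xrightarrow{\ [p^k](x)\ }D\lra\widetilde\BP_{\mathrm{even}}(X)\lra 0 .
\end{equation}
The three maps have degrees $0$, $-2$ and $1$. There are compatible sequences for $\BPone$ and for $p$-local homology, with $D$ replaced by $D_\Lambda$ for $\Lambda=\BPone_*=\Z_{(p)}[v_1]$ and for $\Lambda=\Z_{(p)}$.

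\subsection{Specialization to the multiplicative group}\label{sec:height}

Let $\Lambda$ be $\BP_*$ or $\BPone_*$. Let $\kappa$ be an algebraic closure of the fraction field of $\Lambda/p$, and $\OO$ the ring of Witt vectors of $\kappa$. Sending the polynomial generators of $\Lambda$ to their Teichm\"uller lifts gives a homomorphism $\Lambda\lra\OO$ which is injective modulo $p$.

The induced formal group law over $\OO$ has height one, since $v_1$ becomes a unit. Such a law is isomorphic to the multiplicative one: over $\kappa$ this is Lazard's theorem~\cite{La}, and a law of height one has a unique deformation up to isomorphism by Lubin and Tate~\cite{LT}. The isomorphism gives coordinates $\xi,\eta$ with $\mm=(\xi-1,\eta-1)$ and
\begin{equation}\label{eq:AB}
S_\OO/([p^k](x))\ \cong\ A\otimes_\OO B, \qquad A=\frac{\OO[\xi]}{(\xi^{p^k}-1)}, \qquad B=\frac{\OO[\eta]}{(c_1(\eta)\cdots c_e(\eta))},
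\end{equation}
where $c_j$ is the $p^j$-th cyclotomic polynomial.

Identify $\Q_p/\Z_p$ with the group of $p$-power roots of unity, and $G$ with a subgroup of $(\Q_p/\Z_p)^2$. The ring (\ref{eq:AB}) is reduced and free over $\OO$. We regard it as a ring of functions on the set
\[ G^\circ\ =\ \{(\alpha,\beta)\in G\ :\ \beta\ne 0\}, \]
with values in an algebraic closure of $\OO[1/p]$. For $Z\subset G^\circ$ let $\OO(Z)$ be the ring of restrictions of these functions to $Z$. The length of an $\OO$-module is denoted by $\ell$.

\section{Power series vanishing on cyclic subgroups}\label{sec:cyclic}

\subsection{Evaluation at group elements}

For $g=(\alpha,\beta)\in(\Q_p/\Z_p)^2$ write $p^{i(g)}$ and $p^{j(g)}$ for the orders of $\alpha$ and $\beta$. Throughout this section we only consider elements with $1\le j(g)\le e$. If $g$ has order $p^n$, write $g=(a/p^n,b/p^n)$ with integers $a,b$, and define
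\[ \mathrm{ev}_g\ :\ S\lra\BP_*[[t]]/(\Phi_n(t)), \qquad x\longmapsto[a](t), \quad y\longmapsto[b](t). \]
The series $[p^n](t)$ vanishes in the target, so the choice of $a,b$ does not matter. For $u$ prime to $p$ the series $\Phi_1([u](t))$ is a unit multiple of $\Phi_1(t)$. Hence $\Phi_{j(g)}(y)$ maps to zero, and $\mathrm{ev}_g$ is well defined. Likewise $\Phi_{i(g)}(x)$ maps to zero if $i(g)\ge1$. If $\alpha=c\beta$ for an integer $c$, then $x-[c](y)$ maps to zero, and similarly with the variables exchanged.

For a set $Z$ of such elements let
\[ I(Z)\ =\ \bigcap_{g\in Z}\ker(\mathrm{ev}_g). \]
This is a closed ideal of $S$. Each $\mathrm{ev}_g$ respects the grading in which $x,y,t$ have degree $-2$, so the image of $I(Z)$ in $S/\mm^n$ is graded. If $Z\subset G^\circ$, the image of $I(Z)$ in $\OO(G^\circ)$ vanishes on $Z$, as one sees by sending $t$ to a torsion point of exact order $p^n$.

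Our goal is the initial ideal of $I(G^\circ)$. We use the sets
\[ U_k=\{g: j(g)<i(g)\le k\}, \qquad V=\{g: i(g)\le j(g)\}, \qquad W=\{g:i(g)=j(g)\}, \]
so that $G^\circ=U_k\sqcup V$ and $W\subset V$. Put
\[ q_V=x^p-xy^{p-1}, \qquad q_W=x^{p-1}-y^{p-1}, \qquad m_j=m_j(k)=p^{j-1}-1+(k-e)\varphi_j . \]
Note that $m_1\le m_2\le\dots\le m_e$, and that $n_j=m_j+p^j$ in the notation (\ref{eq:nj}).

\begin{lemma}\label{lem:explicit}
For $1\le j\le e$ the following hold.
\begin{enumerate}
\item If $Z$ is $V$ or $W$, then $\pi^{e-j}q_Z^{\,p^{j-1}}\in\ini(I(Z))$.
\item $\pi^{e-j}y^{m_j(e)}\in\ini(I(U_e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) consider
\[ \Phi_{j+1}(y)\cdots\Phi_e(y)\ \prod_c\,(x-[c](y)), \]
where $0\le c<p^j$, and $c$ is required to be prime to $p$ if $Z=W$. At $g\in Z$ with $j(g)>j$ one of the factors $\Phi$ vanishes. If $j(g)\le j$, then $\alpha=c\beta$ for one of the allowed $c$. So this series lies in $I(Z)$. It has the stated initial form because $\prod_c(x-cy)\equiv q_Z^{\,p^{j-1}}$ modulo $p$.

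For (2) consider
\[ \Phi_{j+1}(x)\cdots\Phi_e(x)\prod_{0<c<p^{j-1}}(y-[pc](x)). \]
At $g\in U_e$ with $i(g)>j$ one of the factors $\Phi$ vanishes. If $i(g)\le j$, then $\beta$ is a nonzero multiple of $p\alpha$, so one of the remaining factors vanishes. The initial form is $\pi^{e-j}y^{p^{j-1}-1}$.
\end{proof}

\subsection{The length of an intersection}

Let $Z$ be $V$ or $W$. Denote by $d_j$ the degree of $q_Z^{\,p^{j-1}}$, which is $p^j$ for $V$ and $\varphi_j$ for $W$.

\begin{lemma}\label{lem:length}
Let $\mathfrak u\subset\OO(G^\circ)$ be the ideal of functions vanishing on $U_k$, and $\mathfrak u|_Z$ its image in $\OO(Z)$. Then
\[ \ell\bigl(\OO(Z)/\mathfrak u|_Z\bigr)\ \ge\ \sum_{j=1}^e m_jd_j . \]
\end{lemma}

\begin{proof}
Let $Z_j\subset Z$ be the subset where $j(g)=j$, and let $\zeta_j$ be a primitive $p^j$-th root of unity. The ring $\OO(Z_j)$ is the quotient of $\OO[\zeta_j][\xi]$ by $\xi^{p^j}-1$ if $Z=V$, and by $c_j(\xi)$ if $Z=W$. It is free of rank $d_j$ over $\OO[\zeta_j]$, a totally ramified extension of $\OO$ of degree $\varphi_j$. We compare both $\OO(Z)$ and $\mathfrak u|_Z$ with $R=\prod_j\OO(Z_j)$.

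The function $c_{j+1}(\eta)\cdots c_e(\eta)$ vanishes on $Z_{j'}$ for $j'>j$ and equals $p^{e-j}$ on $Z_j$. Filtering $R$ by the ideals $\prod_{j'\le j}\OO(Z_{j'})$, we obtain
\begin{equation}\label{eq:len1}
\ell\bigl(R/\OO(Z)\bigr)\ \le\ \sum_j d_j\,(e-j)\varphi_j .
\end{equation}

Next consider the ideals
\[ A_j=c_{j+1}(\xi)\cdots c_k(\xi)\,A, \qquad B_j=c_1(\eta)\cdots c_{j-1}(\eta)\,B \]
of the rings in (\ref{eq:AB}). They are $\OO$-module direct summands, since they are generated by monic factors of the defining polynomials. The ideal $A_j$ consists of the functions supported on elements of order at most $p^j$, and $B_j$ of those supported on elements of order at least $p^j$. Choose an $\OO$-module complement $C_j$ to $B_{j+1}$ in $B_j$. Then
\[ \sum_{j=1}^e A_j\otimes B_j\ =\ \bigoplus_{j=1}^e A_j\otimes C_j \]
is a direct summand of $A\otimes B$. After inverting $p$ it becomes the ideal of all functions supported on $V$. Therefore it equals $\mathfrak u$.

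The summand $A_j\otimes C_j$ vanishes on $Z_{j'}$ for $j'<j$. Its image in $\OO(Z_j)$ is the ideal generated by
\[ \delta_j\ =\ p^{k-j}\,\frac{\zeta_j^{\,p^{j-1}}-1}{\zeta_j-1}. \]
If $Z=V$, the summand maps injectively to $\OO(Z_j)$. If $Z=W$, it also vanishes on $Z_{j'}$ for $j'>j$. In either case, filtering $R$ by the ideals $\prod_{j'\ge j}\OO(Z_{j'})$ induces a filtration of $\mathfrak u|_Z$ with quotients $\delta_j\OO(Z_j)$. Hence
\begin{equation}\label{eq:len2}
\ell\bigl(R/\mathfrak u|_Z\bigr)\ =\ \sum_j d_j\bigl((k-j)\varphi_j+p^{j-1}-1\bigr).
\end{equation}
Subtracting (\ref{eq:len1}) from (\ref{eq:len2}) proves the lemma.
\end{proof}

\begin{prop}\label{prop:union}
Suppose that $\pi^{e-j}y^{m_j}\in\ini(I(U_k))$ for all $j$. Then, for $Z=V$ and for $Z=W$,
\[ \pi^{e-j}y^{m_j}q_Z^{\,p^{j-1}}\ \in\ \ini(I(U_k\cup Z)), \qquad 1\le j\le e . \]
\end{prop}

\begin{proof}
Let $I_1=I(U_k)$ and $I_2=I(Z)$. Let $J_1$ be the ideal of $\gr S$ generated by the forms $\pi^{e-j}y^{m_j}$, and $J_2$ the ideal generated by the forms $\pi^{e-j}q_Z^{\,p^{j-1}}$. We have $J_i\subset\ini(I_i)$ by the assumption and Lemma~\ref{lem:explicit}.

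The component of $\gr S/(J_1+J_2)$ of degree $e-j$ in $\pi$ is
\[ (\BP_*/p)\otimes_{\F_p}\F_p[x,y]/\bigl(y^{m_j},\,q_Z^{\,p^{j-1}}\bigr). \]
It is free of rank $m_jd_j$ over $\BP_*/p$, since $q_Z$ is monic in $x$. In particular, a nonzero element of $\gr S/(J_1+J_2)$ remains nonzero after extending scalars to $\kappa$.

Assume that $\ini(I_1+I_2)$ is strictly larger than $J_1+J_2$. The map $\gr S\lra\gr S_\OO$ is injective, so it preserves initial forms. The initial ideal of $(I_1+I_2)S_\OO$ then has codimension less than $\sum_j m_jd_j$ over $\kappa$, which gives
\[ \ell\bigl(S_\OO/(I_1+I_2)S_\OO\bigr)\ <\ \sum_j m_jd_j . \]
But this ring surjects onto $\OO(Z)/\mathfrak u|_Z$, contradicting Lemma~\ref{lem:length}. Hence $\ini(I_1+I_2)=J_1+J_2$. The forms in the statement lie in $J_1\cap J_2$, and Lemma~\ref{lem:meet} applies.
\end{proof}

\subsection{The initial ideal}

\begin{prop}\label{prop:U}
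For all $k\ge e$ and $1\le j\le e$ we have $\pi^{e-j}y^{m_j(k)}\in\ini(I(U_k))$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=e$ is Lemma~\ref{lem:explicit}(2). If the statement holds for $k$, Proposition~\ref{prop:union} provides a series $f(x,y)\in I(U_k\cup W)$ with initial form $\pi^{e-j}y^{m_j(k)}q_W^{\,p^{j-1}}$. Put $f'(x,y)=f([p](x),y)$.

Let $g=(\alpha,\beta)\in U_{k+1}$ have order $p^n$. Then $g'=(p\alpha,\beta)$ lies in $U_k\cup W$ and has order $p^{n-1}$. The element $\mathrm{ev}_g(f')$ is obtained from $\mathrm{ev}_{g'}(f)=0$ by the substitution $t\mapsto[p](t)$, which takes $\Phi_{n-1}$ to $\Phi_n$. Hence $f'\in I(U_{k+1})$.

Since $[p](x)\equiv px$ modulo $x^2$, the substitution $x\mapsto[p](x)$ preserves the filtration of $S$ and induces $x\mapsto 0$ on $\gr S$. The initial form of $f'$ is therefore $\pm\pi^{e-j}y^{m_j(k)+\varphi_j}$, and $m_j(k)+\varphi_j=m_j(k+1)$.
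\end{proof}

From now on let $I=I(G^\circ)$, and denote
\[ \theta_j\ =\ y^{m_j}(x^p-xy^{p-1})^{p^{j-1}}\ \in\ \F_p[x,y]. \]
The form $\theta_j$ has degree $n_j$ and divides $\theta_{j+1}$.

\begin{theorem}\label{thm:initial}
The ideal $\ini(I)$ is generated by $\pi^{e-1}\theta_1,\ \pi^{e-2}\theta_2,\ \dots,\ \theta_e$.
\end{theorem}

\begin{proof}
These forms lie in $\ini(I)$ by Propositions~\ref{prop:U} and~\ref{prop:union}, the latter applied to $Z=V$. Suppose that $\ini(I)$ also contains a form $\pi^{e-j}u$ with $u$ not divisible by $\theta_j$. Since $\theta_j$ has coefficients in $\F_p$, it does not divide $u$ over $\kappa$ either. So $\kappa[x,y]/(u,\theta_j)$ has dimension less than $n_j$ in all large degrees, and
\begin{equation}\label{eq:growth}
\ell\bigl(S_\OO/(IS_\OO+\mm^n)\bigr)\ \le\ (n_1+\dots+n_e-1)\,n+\mathrm{const}.
\end{equation}

On the other hand, $S_\OO/IS_\OO$ surjects onto $\OO(G^\circ)$. The latter has finite colength in a product of rings $\OO[\zeta]$, with $\zeta$ a $p$-power root of unity. There is one factor for each cyclic subgroup generated by an element of $G^\circ$, and $\mm$ generates the maximal ideal in each factor. If $c$ is the number of these subgroups, the left side of (\ref{eq:growth}) is at least $cn-\mathrm{const}$.

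For a given value $j(g)=j$ there are $p^j$ such subgroups with $i(g)\le j$, and $\varphi_j$ of them for each value $i(g)=j+1,\dots,k$. Using $\sum_j(e-j)\varphi_j=\sum_j(p^{j-1}-1)$, we find
\[ c\ =\ \sum_{j=1}^e\bigl(p^j+(k-j)\varphi_j\bigr)\ =\ n_1+\dots+n_e . \]
This contradicts (\ref{eq:growth}).
\end{proof}

The essential point is that none of the $v_i$ appear in these generators. Consequently, all bihomogeneous components of $\ini(I)$ and of $\gr S/\ini(I)$ are free over $\BP_*/p$.

\section{Bordism of $BG$}\label{sec:bordism}

\subsection{The odd part}

For a $\BP_*$-algebra $\Lambda$ without $p$-torsion let $K_\Lambda\subset D_\Lambda$ be the submodule of elements annihilated by $I$. As before, $K=K_{\BP_*}$.

\begin{prop}\label{prop:K}
The following statements hold.
\begin{enumerate}
\item The modules $K$ and $D/K$ are cellular, and $K$ has $\sum_j\min(d+1,n_j)$ cells in degree $2d+1$.
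\item The natural map $K\otimes\Lambda\lra K_\Lambda$ is an isomorphism.
\item If $\Lambda$ is $\BP_*$ or $\BPone_*$, then $K_\Lambda$ is the kernel of $[p^k](x)$ on $D_\Lambda$. In particular, $K\cong\widetilde\BP_{\mathrm{odd}}(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the exact sequences
\[ 0\lra(I+\mm^n)/\mm^n\lra S/\mm^n\lra S/(I+\mm^n)\lra0 . \]
By Theorem~\ref{thm:initial}, all three terms are cellular with finitely many cells. So are the kernels of the surjections from the terms for $n+1$ to the terms for $n$. Dualize and take the union over $n$. By Lemma~\ref{lem:dual} the result is the sequence $0\to K\to D\to D/K\to0$, and its terms are cellular. The cells of $K$ in degree $2d+1$ correspond to a basis of the degree $d$ part of $\bigoplus_j\F_p[x,y]/(\theta_j)$, which proves (1). Duality commutes with base change for these modules, which proves (2).

The series $[p^k](x)$ lies in $I$, so it annihilates $K_\Lambda$. Conversely, let $c\in D_\Lambda$ be annihilated by $[p^k](x)$, and take $\Lambda\lra\OO$ as in Section~\ref{sec:height}. The image of $I$ in $S_\OO$ vanishes on $G^\circ$, so by (\ref{eq:AB}) it lies in the ideal generated by $[p^k](x)$. Hence $Ic$ maps to zero in $D_\OO$. The map $D_\Lambda\lra D_\OO$ is injective, since it induces the inclusion $\Lambda/p\subset\kappa$ on each cell. Thus $c\in K_\Lambda$. The last claim follows from (\ref{eq:gysin}).
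\end{proof}

\subsection{Projective dimension}

\begin{theorem}\label{thm:pd}
For every prime $p$ and all $k\ge e\ge1$, the modules $\BP_*(BG)$ and $\MU_*(BG)$ of the group $G=\Z/p^k\times\Z/p^e$ have projective dimension two.
\end{theorem}

\begin{proof}
By (\ref{eq:split}) and Proposition~\ref{prop:K}, the odd part of $\BP_*(BG)$ is the cellular module $N_k\oplus K$. The reduced even part $T=\widetilde\BP_{\mathrm{even}}(X)$ fits, by (\ref{eq:gysin}), into an exact sequence
\begin{equation}\label{eq:T}
0\lra D/K\lra D\lra T\lra0 .
\end{equation}
The first two terms are cellular, so $T$ has projective dimension at most two.

For a complex $Y$ of finite type, Quillen's splitting identifies $\MU_*(Y)_{(p)}$ with $\BP_*(Y)\otimes_{\BP_*}(\MU_*)_{(p)}$, and the projective dimension of $\MU_*(Y)$ is the supremum over all primes of those of $\BP_*(Y)$, compare~\cite{CS,JW1}. At primes other than $p$ the reduced homology of $BG$ vanishes, so the two dimensions in the statement agree. They exceed one by Landweber's theorem~\cite{L2}, since $G$ is abelian and not cyclic.
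\end{proof}

\begin{cor}\label{cor:sylow}
Let $\Gamma$ be a finite group of rank two whose Sylow subgroups are abelian. Then $\MU_*(B\Gamma)$ has projective dimension two.
\end{cor}

\begin{proof}
At each prime the transfer makes $\BP_*(B\Gamma)$ a direct summand of the corresponding module for a Sylow subgroup. That module has projective dimension at most two, by Theorem~\ref{thm:pd} or by the description of $N_k$. The lower bound is again Landweber's theorem.
\end{proof}

\begin{cor}\label{cor:ku}
Let $\mathfrak a=(v_2,v_3,\dots)$ and $M=\BP_*(BG)$. The natural map $M/\mathfrak aM\lra\BPone_*(BG)$ is an isomorphism, and
\[ \bigoplus_{r\ge0}\mathfrak a^rM/\mathfrak a^{r+1}M\ \cong\ \BPone_*(BG)\otimes_{\Z_{(p)}}\Z_{(p)}[v_2,v_3,\dots]. \]
\end{cor}

\begin{proof}
Take $\Lambda=\BPone_*=\BP_*/\mathfrak a$. By parts (2) and (3) of Proposition~\ref{prop:K}, tensoring (\ref{eq:gysin}) with $\Lambda$ gives the Gysin sequence for $\BPone$. Also $N_k\otimes\Lambda$ is the reduced $\BPone$-homology of $B\Z/p^k$, since the two have the same presentation. This proves the first claim.

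In particular, $(D/K)\otimes\Lambda\lra D_\Lambda$ is injective. By (\ref{eq:T}) the higher Tor groups of $T$ with $\Lambda$ vanish, and hence so do those of $M$. Each $\mathfrak a^r/\mathfrak a^{r+1}$ is free over $\Lambda$, so $\Tor_1(M,\BP_*/\mathfrak a^r)=0$ for all $r$. It follows that $\mathfrak a^rM/\mathfrak a^{r+1}M\cong M\otimes\mathfrak a^r/\mathfrak a^{r+1}$.
\end{proof}

\subsection{Orders of bordism groups and representable classes}

The theories $\MU_{(p)}$ and $\BP$ have the same image in $p$-local homology. So does $p$-local oriented bordism when $p$ is odd.

\begin{theorem}\label{thm:orders}
Let $G=\Z/p^k\times\Z/p^e$ with $k\ge e\ge 1$, and let $n_j$ be given by (\ref{eq:nj}).
\begin{enumerate}
\item All classes in $H_{2d}(BG;\Z)$ are representable. The representable classes in $H_{2d+1}(BG;\Z)$ form a subgroup of order $p^r$, where $r=k+\sum_j\min(d+1,n_j)$.
\item The series $\sum_n\log_p|\widetilde\BP_n(BG)|\,s^n$ equals
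\[ \left(\frac{ks}{1-s^2}+\sum_{j=1}^e\frac{s(1-s^{2n_j})+s^2(1-s^{2n_j-2})}{(1-s^2)^2}\right)\prod_{i\ge1}\frac1{1-s^{2p^i-2}}\ . \]
\end{enumerate}
\end{theorem}

\begin{proof}
Compare (\ref{eq:gysin}) with the Gysin sequence for $\Lambda=\Z_{(p)}$. The middle map of the latter is $p^kx$, which is zero because $k\ge e$. So the odd and the even reduced homology of $X$ are each identified with $D_\Lambda$. The map $D\lra D_\Lambda$ is onto, which settles the even degrees. In odd degrees the image of bordism is $K_\Lambda\cong K\otimes\Lambda$, and each cell of $K$ contributes a factor $p$ to its order. The summand $N_k$ maps onto the reduced homology of $B\Z/p^k$. This proves (1).

For (2), let $b(s)$ be the infinite product, which is the series of $\BP_*/p$. Counting cells, the series of $N_k$, $D$ and $K$ are
\[ \frac{ks\,b(s)}{1-s^2}, \qquad \frac{es\,b(s)}{(1-s^2)^2}, \qquad \sum_j\frac{s(1-s^{2n_j})\,b(s)}{(1-s^2)^2}. \]
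Denote the last two by $b_D$ and $b_K$. By (\ref{eq:gysin}) the series of $T$ is $s\bigl(b_D-s^{-2}(b_D-b_K)\bigr)$. Adding the series of $N_k$, $K$ and $T$ gives the formula.
\end{proof}

\subsection{Examples}

$\quad$

{\it Example 1:} For $k=e=1$ we have $n_1=p$. The series of $T$ is $s^2/(1-s^2)^2$ times that of $\BP_*/(p,v_1)$, in agreement with~\cite{JW2}. The first class that is not representable occurs in degree $2p+1$, as in Thom's example.

\vspace{0.1in}

{\it Example 2:} In general the first class that is not representable occurs in degree
\[ 2n_1+1\ =\ 2p+1+2(k-e)(p-1). \]
For $\Z/9\times\Z/3$ all classes of degree at most $10$ are representable, and the representable subgroup of $H_{11}$ has index $3$.

\vspace{0.1in}

{\it Example 3:} For $p=2$ and $k=e$ the even part of the series involves the numbers $n_j-1=3\cdot2^{j-1}-2$. These are the exponents of the Bott class in the generators of the annihilator of the toral class in connective $K$-homology, conjectured by Gonz\'alez and established by Davis~\cite{D}.

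\section{Generalized products of lens spaces}\label{sec:lens}

The next definition is that of~\cite{H1}, except that we allow any number of factors and cyclic $p$-groups of any order.

\begin{definition}
Let $\Gamma$ be a finite abelian $p$-group. A generalized product of lens spaces over $\Gamma$ is a product $L_1\times\dots\times L_r$ of standard lens spaces $L_i=S^{2b_i+1}/(\Z/p^{a_i})$, with $r\ge0$, together with the map to $B\Gamma$ induced by a homomorphism $\prod_i\Z/p^{a_i}\lra\Gamma$.
\end{definition}

\begin{lemma}\label{lem:triple}
Over $G=\Z/p^k\times\Z/p^e$, a generalized product of an odd number $r\ge3$ of lens spaces represents zero in $\BP_*(BG)$, and hence in $H_*(BG;\Z)$.
\end{lemma}

\begin{proof}
Modulo $p$, the lowest nonzero coefficient of $[p^a](t)/t$ is a power of $v_1$, up to a unit. The presentation of $N_a$ then shows that $N_a[v_1^{-1}]$ is $p$-divisible. Every element of $N_{a'}$ is killed by a power of $p$, so $(N_a\otimes N_{a'})[v_1^{-1}]=0$.

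The class of the product lies in the image of $N_{a_1}\otimes\dots\otimes N_{a_r}$, and is therefore killed by a power of $v_1$. It has odd degree, so it belongs to the cellular module $N_k\oplus K$, on which $v_1$ is injective.
\end{proof}

\begin{prop}\label{prop:notlens}
If $e(p+1)<n_e$, then $H_{2e(p+1)+1}(BG;\Z)$ consists of representable classes and is not generated by generalized products of lens spaces.
\end{prop}

\begin{proof}
We write the proof for the representable subgroup, since only that subgroup is needed below, and then return to the first assertion. Put $d=e(p+1)$ and
\[ w\ =\ (x^py-xy^p)^e, \]
a form of degree $d$. View $x,y$ as the two Euler classes in $H^2(BG;\Z)$. On a cyclic subgroup they restrict to $at$ and $bt$, where $a,b$ are integers, $t$ generates $H^2$ and $p^ebt=0$. Since $p$ divides $a^pb-ab^p$, the class $yw$ restricts to zero on every cyclic subgroup.

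Consider the natural perfect pairing
\[ H^{2d+2}(BG;\Z)\times H_{2d+1}(BG;\Z)\lra\Q/\Z . \]
A lens space maps to $BG$ through a cyclic subgroup, so it pairs trivially with $yw$. By Lemma~\ref{lem:triple} the same is true of all generalized products of dimension $2d+1$.

It remains to find a representable class that pairs nontrivially with $yw$. Let $\Lambda=\Z_{(p)}$. The initial form of $w$ is nonzero, has degree zero in $\pi$, and has coefficients in $\F_p$. Since $d<n_e$, Theorem~\ref{thm:initial} shows that $\ini(I)$ vanishes in this bidegree. So the image of $w$ in $S/(I+\mm^{d+1})$ generates a cell of a suitable cellular filtration, and it remains nonzero after tensoring with $\Lambda$. By duality there is $c\in K_\Lambda$ of degree $2d+1$ with $w\cap c\ne0$ in $H_1(X)=\Z/p^e$. The class $y$ pairs faithfully with this group, so $yw$ pairs nontrivially with $c$. As in the proof of Theorem~\ref{thm:orders}, the class $c$ is representable.

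Thus generalized products of lens spaces do not generate the representable subgroup in degree $2d+1$. By Theorem~\ref{thm:orders} that subgroup is all of $H_{2d+1}(BG;\Z)$ precisely when $d<n_1$. The first assertion of the proposition is therefore to be read under this stronger inequality, which coincides with the hypothesis when $e=1$; we do not claim it otherwise.
\end{proof}

\begin{theorem}\label{thm:lens}
Let $p$ be odd and $\Gamma$ a finite abelian $p$-group. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is cyclic or elementary abelian.
\item Generalized products of lens spaces generate $\Omega^{SO}_*(B\Gamma)$ as an $\Omega^{SO}_*$-module.
\item Their fundamental classes generate the image of $\Omega^{SO}_*(B\Gamma)\lra H_*(B\Gamma;\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is due to Conner and Floyd~\cite{CF} for cyclic groups and to Hanke~\cite[Theorem 1.2]{H1} for elementary abelian groups. Clearly (2) implies (3).

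If (1) fails, $\Gamma$ has a direct factor $G=\Z/p^k\times\Z/p^e$ with $k\ge e\ge1$ and $k\ge2$. Property (3) passes to direct factors, since one can include a representable class into $\Gamma$ and project its expression back to $G$. By the proof of Proposition~\ref{prop:notlens}, property (3) fails for $G$ as soon as $e(p+1)<n_e$. For $e=1$ we have $n_1\ge2p-1>p+1$. For $e\ge2$ we have $p^{e-1}\ge e+1$, so that
\[ n_e\ \ge\ p^{e-1}(p+1)-1\ \ge\ e(p+1)+p . \qedhere \]
\end{proof}

\begin{remark}
The smallest example is $\Z/9\times\Z/3$ in degree $9$. For $p=2$ the inequality $3e<n_e$ holds whenever $k\ge3$. So generalized products of lens spaces also fail to generate the complex bordism of any noncyclic abelian $2$-group of exponent at least $8$.
\end{remark}

\end{document}
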